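\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{defn}{Definition}

\begin{document}

\title{\textbf{A single manifold of dimension $3n/2+4$\\ containing all $n$-manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n$ there is a closed manifold of dimension at most $3n/2+4$ into which all closed smooth $n$-manifolds embed. For $n=4$ the least possible dimension of such a manifold is $6$. For $n\ge 4$, the simply-connected closed topological $n$-manifolds all embed locally flatly into one closed $(n+1)$-manifold if and only if $n=5$.
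\end{abstract}

\section{Introduction and prerequisites}
\label{section:intro}

By Whitney's theorem, the sphere $S^{2n}$ contains a copy of every closed smooth $n$-manifold. Little can be saved while the target remains a sphere. If $\alpha(n)$ is the number of ones in the binary expansion of $n$, then some $n$-dimensional product of real projective spaces does not embed in $S^{2n-\alpha(n)}$. Ding, Wang and Yao [DWY] asked how much can be saved by a better choice of target:

\textit{What is the least integer $e_n$ for which one connected closed manifold of dimension $n+e_n$ contains all connected closed $n$-manifolds?}

We take manifolds and embeddings to be smooth unless we say otherwise.

\medskip
{\bf Earlier results.}

(i) $e_0=e_1=0$, $e_2=1$ and $e_3=2$; see [DWY]. The inequality $e_3>1$ is due to Kawauchi [Ka] and Shiomi [Shi]. Etnyre and Lekili [EL] proved a contact analogue of $e_3\le 2$.

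(ii) If $n$ is composite and not a power of $2$, then $e_n>1$, and this is already seen on simply-connected manifolds [DWY].

(iii) Ghanwat and Pancholi [GP] embedded every closed orientable $4$-manifold in $\mathbb{CP}^3$.

(iv) For general $n$, the upper bounds we know of in the literature come from embeddings in Euclidean space, which are surveyed in [Sk]. By the example above, no bound of that kind can be smaller than $n-\alpha(n)+1$.

\medskip
Our main result is that a suitable target halves Whitney's codimension, up to a constant.

\textbf{Theorem~\ref{thm:main}.} \textit{For every $n$ there is a connected, closed, oriented manifold of dimension at most $\frac{3n}{2}+4$ into which every closed $n$-manifold embeds. In particular $e_n\le \frac n2+4$.}

We also find the first value of $e_n$ missing from (i).

\textbf{Theorem~\ref{thm:four}.} \textit{There is a connected closed $6$-manifold into which every connected closed $4$-manifold, orientable or not, embeds. Moreover $e_4=2$.}

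Two questions on codimension one were left open in [DWY]. The statement (ii) for simply-connected manifolds was expected to hold for all $n\ge5$. For $n=4$, one closed $5$-manifold was shown to contain all indefinite simply-connected closed topological $4$-manifolds, and the definite case remained. The next theorem settles both questions. The expectation is correct except when $n=5$.

\textbf{Theorem~\ref{thm:one}.} \textit{(a) Let $n\ge4$ and let $W$ be a closed topological $(n+1)$-manifold. Some connected closed smooth $n$-manifold, simply-connected if $n\ge 6$, has no locally flat embedding in $W$.}

\textit{(b) Let $W$ be a closed topological $5$-manifold. Some simply-connected closed topological $4$-manifold with definite intersection form has no locally flat embedding in $W$.}

\textit{(c) There is a connected closed $6$-manifold into which every simply-connected closed $5$-manifold embeds.}

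\begin{rem}
Thus $2\le e_n\le \frac n2+4$ for $n\ge3$. We do not determine the order of growth of $e_n$, and we do not claim that the coefficient $\frac12$ is best possible.
\end{rem}

\textbf{Plan of the paper and ideas of the proofs.}

We place each $n$-manifold $M$ in a $d$-manifold $N$ that consists of a fixed part $P$, independent of $M$, and a variable part of cohomological dimension at most $j$. At first $(d,j)=(n+1,n)$. In Section~\ref{section:reduction} we show that general position absorbs the variable part into a fixed manifold of dimension $2j+1$. So the task is to lower $j$ while keeping $d$ below $2j$.

The group $H^j(N,P)$ has unbounded rank, and its dual classes can have arbitrarily complicated products. Unbounded product structure is the source of the obstruction in [DWY]. After multiplication by an interval, however, these classes become suspensions, and their bordism class depends additively on them. In Section~\ref{section:bordism} we deduce that this bordism class is always carried by one fixed manifold. In Section~\ref{section:main} we add that manifold to $P$ and use the bordism itself as the new variable part. This replaces $(d,j)$ by $(d+2,j-1)$, and about $n/4$ such steps prove Theorem~\ref{thm:main}. The idea of spending a dimension to construct the complement of a submanifold goes back to Browder [Bro], and our use of bordism and surgery is in the spirit of Kreck [Kr].

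Section~\ref{section:four} treats non-orientable $4$-manifolds by surgery in the middle dimension. Section~\ref{section:one} proves Theorem~\ref{thm:one}. Part (a) adapts the counting argument of [DWY] to cohomology with Bocksteins. Part (b) uses infinite cyclic covers, as does [Ka], together with lattices that have no short vectors.

\medskip
{\bf Prerequisites on surgery.} We write $I=[0,1]$ and $B=BSO$. Coefficients are integral unless indicated, and corners are rounded without comment. A map is \textit{$k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. We use three standard facts.

(S1) Let $X$ be a connected complex with finite skeleta, equipped with a stable vector bundle. Let $N\to X$ be a map from a compact $m$-manifold, covered by a map of its stable normal bundle. Surgeries over $X$ in the interior of $N$ make this map $\lfloor m/2\rfloor$-connected ([Wa1, Theorem~1.2], [Kr]).

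(S2) Let $Z$ be a cobordism of dimension at least $6$ from $\partial_0Z$ to $\partial_1Z$, with all three manifolds simply-connected. If $j\ge3$ and $H^i(Z,\partial_0Z)=0$ for $i>j$, then $Z$ is built on $\partial_0Z$ with handles of index at most $j$. This follows from [Wa2], duality and the Hurewicz theorem.

(S3) Let $Z$ be an $m$-manifold built on $\partial_0Z$ with handles of index less than $m$, and let $Q$ be an $m$-manifold without boundary. An immersion in $Q$ of a collar of $\partial_0Z$ extends to an immersion of $Z$ if its differential extends to a fibrewise isomorphism $TZ\to TQ$ ([Hi], [Ph]).

\section{Reduction to a condition on relative cohomology}
\label{section:reduction}

Fix $n\ge 3$. The following condition records the progress of our construction.

\begin{defn}
Let $d>j\ge3$. We say that $\cE(d,j)$ \textit{holds} if there are a compact oriented $d$-manifold $P$, possibly empty, and a positive integer $a$ with the following property. Every closed $n$-manifold embeds in the interior of some compact oriented $d$-manifold $N$ such that $P\subset\Int N$ and

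(i) $H^i(N,P)=0$ for $i>j$,

(ii) the torsion subgroup of $H^j(N,P)$ is annihilated by $a$.
\end{defn}

The manifold $N$ may depend on the $n$-manifold, whereas $P$ and $a$ may not.

\begin{lem}
\label{lem:start}
$\cE(n+1,n)$ holds.
\end{lem}

\begin{proof}
Take $P=\emptyset$ and $a=2$. Given $M$, let $N$ be the unit disc bundle of its orientation line bundle.
\end{proof}

\begin{prop}
\label{prop:finish}
If $\cE(d,j)$ holds and $2j\ge d+2$, then all closed $n$-manifolds embed in one connected, closed, oriented manifold of dimension $2j+1$.
\end{prop}

\begin{proof}
Put $m=2j+1$ and $c=m-d\ge3$. Attach $1$- and $2$-handles to $P\times D^c$ along $\Int P\times S^{c-1}$ to obtain a simply-connected oriented manifold $P_1$. If $P$ is empty, let $P_1$ be a ball. By (S1), surgery on $-P_1$ gives a manifold $Q$ with the same boundary for which $Q\to B$ is $j$-connected. We show that $W=P_1\cup_\partial Q$ has the required property.

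Let $N$ be as in the definition. Form the union of $N\times D^c$ and $P_1$ along $P\times D^c$, and add an outer collar. Then attach further $1$- and $2$-handles to get a simply-connected oriented manifold $N_1$. We have $H^i(N_1,P_1)=0$ for $i>j$. Both $P_1$ and $N_1$ are built from handles of index at most $d\le m-3$, so their boundaries are simply-connected. By van Kampen's theorem, so is $Z=N_1\setminus\Int P_1$. By (S2), $Z$ is built on $\partial P_1$ with handles of index at most $j$.

Identify a collar of $\partial P_1$ in $Z$ with a collar of $\partial Q$. Since $Q\to B$ is $j$-connected, this identification extends to a map $Z\to Q$ covered by an isomorphism of stable tangent bundles. Since $SO/SO(m)$ is $(m-1)$-connected, the isomorphism can be destabilized relative to the collar. Now (S3), applied to $\Int Q$, gives an immersion $f:Z\to Q$ that is the identity on the collar and sends $Z\setminus\partial P_1$ into $\Int Q$.

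Choose a Morse function for the handle decomposition of $Z$, and let $S$ be the union of $\partial P_1$ and the descending manifolds. These manifolds have dimension at most $j$, and $2j<m$. So after a small perturbation away from $\partial P_1$, the immersion $f$ is injective on the compact set $S$. It then embeds a neighborhood of $S$. The gradient flow isotopes $Z$ into this neighborhood, keeping a smaller collar fixed. Thus $Z$ embeds in $Q$ relative to $\partial P_1$, and $N\subset N_1$ embeds in $W$.
\end{proof}

\section{Bordism of suspended cohomology classes}
\label{section:bordism}

Throughout this section $D$ is a fixed closed oriented $(d-1)$-manifold, possibly empty. It will later be the boundary of $P$.

\begin{defn}
Let $K$ be a pointed space. A \textit{cycle} over $K$ is a pair $(T,g)$ of the following kind. The manifold $T$ is compact, oriented and of dimension $d+1$. Its boundary is the union of $D\times I$ and a manifold $\partial_+T$ along $D\times\partial I$. Finally, $g$ is a map $(T,\partial_+T)\to(K,*)$.

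A \textit{bordism} from $(T_0,g_0)$ to $(T_1,g_1)$ is a compact oriented $(d+2)$-manifold $Y$ with
$$\partial Y=T_0\cup(-T_1)\cup(D\times I\times I)\cup\partial_+Y,$$
together with a map $(Y,\partial_+Y)\to(K,*)$ extending $g_0$ and $g_1$. Here $T_0$ and $T_1$ are disjoint, and $T_i$ meets the last two pieces in $D\times I\times\{i\}$ and $\partial_+T_i$ respectively.

We write $\cG(K)$ for the set of bordism classes. A class is \textit{carried by} $T$ if it is represented by $(T,g)$ for some $g$.
\end{defn}

A homotopy of $g$ relative to $\partial_+T$ does not change the class of a cycle. Neither does the following operation, as the bordism $T\times I$ shows.

$(*)$ Replace $T$ by a compact codimension zero submanifold that contains a collar of $D\times I$, provided that $g$ sends its complement to the base point.

The \textit{product} $T\cdot T'$ is formed by gluing a collar of $D\times\{1\}$ in $\partial_+T$ to a collar of $D\times\{0\}$ in $\partial_+T'$. The two copies of $D\times I$ are thereby laid end to end, and maps to $K$ on the two factors fit together. Note that the manifold $T\cdot T'$ does not depend on these maps.

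\begin{lem}
\label{lem:group}
The product makes $\cG(K)$ a group, functorially in $K$, and every cycle with constant map represents the unit. There is an exact sequence of groups
$$\Omega^{SO}_{d+1}(K,*)\longrightarrow\cG(K)\longrightarrow[(D\times I,D\times\partial I),(K,*)],$$
and the image of the first map is central.
\end{lem}

\begin{proof}
Bordisms can be multiplied in the same way as cycles, so the product is well defined. It is clearly associative and functorial. By $(*)$, a cycle with constant map is bordant to a collar of $D\times I$, which is a unit.

Let $\overline T$ be obtained from $T$ by reversing both its orientation and the parameter of $I$. Lay the face $(D\times I)\times I$ of $T\times I$ inside $D\times I\times I$ as the product of $D$ with a half annulus that has both ends on the side $I\times\{0\}$. Add a collar over the rest of $D\times I\times I$, mapped to the base point. Up to $(*)$, this is a bordism from $(T,g)\cdot(\overline T,g)$ to a cycle with constant map. So inverses exist.

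The first map of the sequence takes the disjoint union with a unit cycle. Its image is central, since multiplication by such an element on either side is a disjoint union. The second map is restriction to $D\times I$, and the composite is trivial. If the restriction of $g$ is null-homotopic, we may assume that $g$ is constant on a collar $D\times I\times[0,2]$. Removing $D\times I\times(1,2)$ by $(*)$ shows that the class lies in the image of the first map.
\end{proof}

By a \textit{filling} we mean a compact oriented $d$-manifold $Z$ with $\partial Z=D\sqcup\partial_+Z$. Put $\partial_+(Z\times I)=(Z\times\partial I)\cup(\partial_+Z\times I)$. Then $(Z\times I)/\partial_+(Z\times I)$ is the suspension $\Sigma(Z/\partial_+Z)$, so we have a map
$$\theta_Z:[\Sigma(Z/\partial_+Z),K]\longrightarrow\cG(K),\qquad g\longmapsto[Z\times I,g].$$

\begin{lem}
\label{lem:hom}
$\theta_Z$ is a homomorphism, natural in $K$.
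\end{lem}

\begin{proof}
Represent the sum of $g$ and $g'$ on $Z\times[0,3]$ by $g$ on $Z\times[0,1]$, the constant map on $Z\times[1,2]$, and $g'$ on $Z\times[2,3]$. By $(*)$ we may remove the part of $Z\times(1,2)$ that lies outside a collar of $D\times[0,3]$. What remains is $(Z\times I,g)\cdot(Z\times I,g')$. Naturality is clear.
\end{proof}

The next proposition is the key to the main theorem. The point is that $G$ depends neither on $Z$ nor on the number of factors of $K$.

\begin{prop}
\label{prop:carrier}
Let $K_1,\ldots,K_s$ be Eilenberg--MacLane spaces $K(R_i,q_i)$, with $R_i$ cyclic and $q_i\ge2$. There is a manifold $G$ with the following property. For every filling $Z$, every product $K=K_1^{n_1}\times\cdots\times K_s^{n_s}$ and every map $g:\Sigma(Z/\partial_+Z)\to K$, the class $\theta_Z(g)$ is carried by $G$.
\end{prop}

\begin{proof}
We take each $K_i$ to be a topological abelian group. By Lemma~\ref{lem:group}, $\cG(K_i)$ is a central extension of one finitely generated abelian group by another. Hence its commutators are central, and there is an integer $r$ such that every subgroup of every $\cG(K_i)$ is generated by $r$ elements.

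\underline{Step 1}. We first treat a single factor. Let $\Gamma_i\subset\cG(K_i)$ be the subgroup generated by the images of $\theta_Z$ for all fillings $Z$. Being finitely generated, it is generated by finitely many elements $\gamma_k=\theta_{Z_k}(g_k)$. Since commutators are central, every element of $\Gamma_i$ has the form
$$\prod_k\gamma_k^{m_k}\cdot\prod_{k<l}\bigl(\gamma_k^{m_{kl}}\,\gamma_l\,\gamma_k^{-m_{kl}}\,\gamma_l^{-1}\bigr),\qquad m_k,m_{kl}\in\ZZ,$$
with the factors in a fixed order. By Lemma~\ref{lem:hom}, the class $\gamma_k^m=\theta_{Z_k}(mg_k)$ is carried by $Z_k\times I$ for every integer $m$. Therefore one product $G_i$ of manifolds $Z_k\times I$ carries all the elements of $\Gamma_i$.

\underline{Step 2}. Now let $Z$, $K$ and $g$ be given, and let $g_{i1},\ldots,g_{in_i}$ be the components of $g$ in $K_i^{n_i}$. The homomorphism
$$\ZZ^{n_i}\longrightarrow\Gamma_i,\qquad (c_k)\longmapsto\theta_Z\Bigl(\sum_kc_kg_{ik}\Bigr)$$
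has an abelian image generated by $r$ elements. By the Smith normal form, $\ZZ^{n_i}$ has a basis whose members after the first $r$ lie in the kernel. The group $GL_{n_i}(\ZZ)$ acts on $K_i^{n_i}$ by automorphisms, and composing $g$ with an automorphism of $K$ does not affect which manifolds carry $\theta_Z(g)$. So we may assume that $\theta_Z(g_{ik})=1$ whenever $k>r$.

Let $\iota_{ik}:K_i\to K$ be the inclusions of the factors. Then $g=\sum\iota_{ik}\circ g_{ik}$, and Lemma~\ref{lem:hom} gives
$$\theta_Z(g)=\prod_{i=1}^s\ \prod_{k\le\min(r,n_i)}(\iota_{ik})_*\theta_Z(g_{ik}).$$
This class is carried by $G=G_1^r\cdots G_s^r$, where we use constant maps on any superfluous factors.
\end{proof}

\section{The main theorem}
\label{section:main}

\begin{thm}
\label{thm:main}
For every $n$ there is a connected, closed, oriented manifold of dimension at most $\frac{3n}{2}+4$ into which every closed $n$-manifold embeds. In particular $e_n\le \frac n2+4$.
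\end{thm}

The proof iterates the following step.

\begin{prop}
\label{prop:step}
If $\cE(d,j)$ holds and $2j\ge d+6$, then $\cE(d+2,j-1)$ holds.
\end{prop}

\begin{proof}
Let $P$ and $a$ be given by $\cE(d,j)$. Put $p=d-j\ge1$, so that $d\ge2p+6$. Apply Proposition~\ref{prop:carrier} to $D=\partial P$ and to the finite list of spaces
$$K(\ZZ,p+1),\qquad K(\ZZ/b,p+1)\ \text{ for } b\mid a,\qquad K(\ZZ,p+3).$$
Let $G$ be the resulting manifold, and put
$$G^+=G\cup_{D\times I}(P\times I),\qquad P'=G^+\times I.$$
We verify $\cE(d+2,j-1)$ for the manifold $P'$ and the integer $2a$.

\underline{Step 1}. We construct a bordism. Let $M$ be a closed $n$-manifold, and let $N\supset M$ be given by $\cE(d,j)$. Then $Z=N\setminus\Int P$ is a filling with $\partial_+Z=\partial N$. Put $T=Z\times I$. Suspension, duality and excision give
$$H_i(T,\partial_+T)\cong H_{i-1}(Z,\partial_+Z)\cong H^{d+1-i}(N,P).$$
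This group vanishes for $i\le p$, and $H=H_{p+1}(T,\partial_+T)$ is a direct sum of copies of $\ZZ$ and of groups $\ZZ/b$ with $b\mid a$. Choose a map
$$g:T/\partial_+T\longrightarrow K=K(H,p+1)\times K(\ZZ,p+3)^k$$
whose first component induces the identity on $H_{p+1}$, and whose other $k$ components generate $H^{p+3}(T,\partial_+T)$. By the choice of $G$, there is a bordism $Y$ from $(T,g)$ to a cycle $(G,g')$.

\underline{Step 2}. We improve $Y$ by surgery. Since $\dim\partial_+Y=d+1\ge2p+6$, we can use (S1) to make $\partial_+Y\to B$ a $(p+3)$-connected map. We attach the traces of these surgeries to $Y$ and map them to the base point of $K$. Since $\dim Y=d+2\ge2p+8$, surgeries in the interior of $Y$ then make $Y\to B\times K$ a $(p+4)$-connected map. By the five lemma,
$$H_i(Y,\partial_+Y)\cong H_i(B\times K,B\times *)\qquad\text{for } i\le p+3.$$

Recall that $H_1(B)=0$ and $H_2(B)=\ZZ/2$. Also $H_{p+2}(K(H,p+1))=0$, while $H_{p+3}(K(H,p+1))$ is $H/2H$ for $p\ge2$ and is Whitehead's group $\Gamma(H)$ for $p=1$. In both cases its torsion is annihilated by $2a$. The K\"unneth formula now gives the following.

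(1) $H_i(Y,\partial_+Y)=0$ for $i\le p$ and for $i=p+2$.

(2) $H_{p+1}(T,\partial_+T)\to H_{p+1}(Y,\partial_+Y)$ is an isomorphism.

(3) The torsion of $H_{p+3}(Y,\partial_+Y)$ is annihilated by $2a$.

Put $A=T\cup\partial_+Y$, so that $H_*(A,\partial_+Y)=H_*(T,\partial_+T)$. By (1), (2) and the exact sequence of the triple $(Y,A,\partial_+Y)$, we have $H_i(Y,A)=0$ for $i\le p+2$.

Since $g$ extends over $Y$, the restriction $H^{p+3}(Y,\partial_+Y)\to H^{p+3}(T,\partial_+T)$ is onto. Hence $H^{p+4}(Y,A)$ injects into $H^{p+4}(Y,\partial_+Y)$. By (3) and the universal coefficient theorem, the torsion of $H_{p+3}(Y,A)$ is annihilated by $2a$.

\underline{Step 3}. Define
$$N'=Y\cup_{D\times I\times I}(P\times I\times I).$$
This is a compact oriented $(d+2)$-manifold. Its boundary contains
$$T\cup(P\times I\times\{0\})=N\times I\qquad\text{and}\qquad G\cup(P\times I\times\{1\})=G^+.$$
So $N'$ contains $M$, and it contains $P'$ as a collar of $G^+$. The space $G\cup(P\times I\times I)$ deformation retracts to $G^+$, so excision and duality give
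$$H^i(N',P')\cong H^i\bigl(Y,\,G\cup(D\times I\times I)\bigr)\cong H_{d+2-i}(Y,A).$$
By Step 2 this group vanishes for $i\ge d-p=j$, and for $i=j-1$ its torsion is annihilated by $2a$. Adding an outer collar to $N'$ puts $M$ and $P'$ in the interior.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:main}.} For $n\le2$ the sphere $S^4$ will do. Let $n\ge3$ and $t=\lfloor(n-3)/4\rfloor$. For $(d,j)=(n+1+2s,\,n-s)$ we have $2j-d=n-1-4s$. This number is at least $6$ for $s<t$, and at least $2$ for $s=t$. Starting from Lemma~\ref{lem:start} and applying Proposition~\ref{prop:step} $t$ times, we obtain $\cE(n+1+2t,\,n-t)$. By Proposition~\ref{prop:finish}, all closed $n$-manifolds embed in one manifold of dimension $2(n-t)+1$. Since $t\ge(n-6)/4$, this dimension is at most $\frac{3n}2+4$. \hfill$\Box$

\section{Embedding 4-manifolds into a 6-manifold}
\label{section:four}

We start with a lemma on lattices.

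\begin{lem}
\label{lem:lagr}
Let $\omega$ be a unimodular skew-symmetric form on a lattice $\Lambda$, and let $J\subset\Lambda$ be a subgroup. Suppose that for every integer $b\ge0$ and all $u,v\in\Lambda$,
$$\omega(u,J)\subset b\ZZ\ \text{ and }\ \omega(v,J)\subset b\ZZ\quad\Longrightarrow\quad\omega(u,v)\in b\ZZ.$$
Then $J$ contains an isotropic direct summand of $\Lambda$ of half the rank.
\end{lem}

\begin{proof}
We use induction on the rank $r$, the case $r=0$ being trivial. Choose a basis $\lambda_1,\ldots,\lambda_r$ of $\Lambda$ and integers $m_i\ge0$ dividing $m_r$, such that the elements $m_i\lambda_i$ generate $J$. Define $u_i$ by $\omega(u_i,\lambda_k)=\delta_{ik}$, and put $v=u_r$. The hypothesis with $b=m_i$ gives $\omega(u_i,v)\in m_i\ZZ$. So the primitive vector $v=\sum_i\omega(u_i,v)\lambda_i$ lies in $J$.

The subgroup $v^\perp$ is spanned by $\lambda_1,\ldots,\lambda_{r-1}$, so $J=(J\cap v^\perp)\oplus\ZZ m_r\lambda_r$. Any $u\in v^\perp$ can be changed by a multiple of $v$ to satisfy $\omega(u,\lambda_r)=0$, and then $\omega(u,J)=\omega(u,J\cap v^\perp)$. Hence the subgroup $(J\cap v^\perp)/\ZZ v$ of the unimodular lattice $v^\perp/\ZZ v$ again satisfies the hypothesis. Take the preimage in $v^\perp$ of the summand given by induction.
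\end{proof}

\begin{prop}
\label{prop:six}
Every connected, closed, non-orientable $4$-manifold $M$ embeds in a simply-connected closed $6$-manifold $W$ with $|H_2(W)|\le4$ and $H_3(W;\QQ)=0$.
\end{prop}

\begin{proof}
Let $\xi$ be the sum of the orientation line bundle of $M$ and a trivial line bundle. Its disc bundle $U$ is an orientable $6$-manifold. By (S1), surgery on $-U$ gives a manifold $C$ with the same boundary for which $C\to B$ is $3$-connected. So $C$ is simply-connected, and $H_2(C)=\ZZ/2$ is detected by $w_2$.

Put $X=U\cup_\partial C$. Since $\pi_1(\partial U)\to\pi_1(U)$ is onto, $X$ is simply-connected. Since $H_2(X,C)\cong H^4(M)=\ZZ/2$, we have $|H_2(X)|\le4$. The class $w_2$ shows that $H_2(C)\to H_2(X)$ is injective. Hence $H_3(X)\to H_3(X,C)$ is onto.

Let $\omega$ be the intersection form on $\Lambda=H_3(X)/\text{Torsion}$, and let $J$ be the image of $H_3(C)$. We check the hypothesis of Lemma~\ref{lem:lagr}. Suppose that $\omega(u,J)\subset b\ZZ$. Then the reduction of $\omega(u,\cdot)$ modulo $b$ factors through $H_3(X,C)$, so it is induced by a class $\hat u\in H^3(X,C;\ZZ/b)$. The restriction of $\hat u$ to $X$ differs from the reduction of a Poincar\'e dual of $u$ by an element of $\operatorname{Ext}(H_2(X),\ZZ/b)$. Such an element is the reduction of an integral torsion class. So if $v$ is a second vector with $\omega(v,J)\subset b\ZZ$, then
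$$\omega(u,v)\equiv\pm\langle\hat u\cup\hat v,[X]\rangle\pmod b.$$
But $X/C$ is the Thom space of $\xi$, which is a suspension. Hence $\hat u\cup\hat v=0$, as required.

Take a basis of the summand given by Lemma~\ref{lem:lagr}, and lift it to $H_3(C)$. As $C$ is simply-connected, the lifts are spherical. Their intersection numbers vanish, so by the Whitney trick they are represented by disjoint embedded $3$-spheres in $\Int C$. The normal bundles are trivial because $\pi_2(SO(3))=0$. Surgery on these spheres does not touch $M$. Since they form a basis of an isotropic summand of half the rank, it preserves $\pi_1$ and $H_2$ and kills $H_3(X;\QQ)$.
\end{proof}

\begin{thm}
\label{thm:four}
There is a connected closed $6$-manifold into which every connected closed $4$-manifold, orientable or not, embeds. Moreover $e_4=2$.
\end{thm}

\begin{proof}
We claim that only finitely many manifolds $W$ have the properties in Proposition~\ref{prop:six}. The complement of a point in $W$ is simply-connected, and its reduced homology consists of groups of order at most $4$ in degrees $2$ and $3$. There are finitely many such homotopy types, and each has finite $\pi_5$. So $W$ has one of finitely many homotopy types. Since $[W,G/O]$ is finite and $L_7(\ZZ)=0$, the surgery exact sequence [Wa1] proves the claim.

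Call these manifolds $W_1,\ldots,W_s$. Every closed orientable $4$-manifold embeds in $\mathbb{CP}^3$ by [GP]. An embedding of positive codimension misses a ball, so $\mathbb{CP}^3\#W_1\#\cdots\#W_s$ contains every connected closed $4$-manifold. Thus $e_4\le2$. The opposite inequality follows from Theorem~\ref{thm:one}~(a) below.
\end{proof}

\section{Embedding in codimension one}
\label{section:one}

\begin{thm}
\label{thm:one}
(a) Let $n\ge4$ and let $W$ be a closed topological $(n+1)$-manifold. Some connected closed smooth $n$-manifold, simply-connected if $n\ge 6$, has no locally flat embedding in $W$.

(b) Let $W$ be a closed topological $5$-manifold. Some simply-connected closed topological $4$-manifold with definite intersection form has no locally flat embedding in $W$.

(c) There is a connected closed $6$-manifold into which every simply-connected closed $5$-manifold embeds.
\end{thm}

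The manifolds $M$ used for (a) and (b) will satisfy $H^1(M;\ZZ/2)=0$. An embedding of such an $M$ lifts to the orientation cover, so we may assume that $W$ is oriented, and also that it is connected. A locally flat embedding of $M$ is then two-sided, hence bicollared [Br]. Let $Y$ be $W$ cut open along $M$, and let $i_0,i_1:M\to Y$ be the inclusions of the two boundary components. Then $i_{0*}[M]=i_{1*}[M]$.

\medskip
\textbf{Proof of (a).} Write $n=3q+r$ with $r\in\{0,1,2\}$. Fix a prime $\ell>n+1$ with $\ell\equiv2\pmod3$, so that cubing is injective on $\FF_\ell$. Let $b=\dim H^{q+1}(W;\FF_\ell)$. For a large integer $m$ put
$$K=K((\ZZ/\ell)^m,q),\qquad V=H^q(K;\FF_\ell)\cong\FF_\ell^m.$$
If $\beta$ is the Bockstein, then $V\oplus\beta V$ generates a free graded-commutative subalgebra of $H^*(K;\FF_\ell)$. Define $\Phi:V^{\otimes3}\to H^n(K;\FF_\ell)$ by
$$\Phi(x,y,z)=xyz,\qquad xy\,\beta z,\qquad x\,\beta y\,\beta z\qquad\text{for } r=0,1,2\text{ respectively.}$$

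Call a subspace $L\subset V\oplus V$ \textit{large} if $\{x-y\mid(x,y)\in L\}$ has codimension at most $b$ in $V$. Say that $h\in H_n(K)$ is \textit{compatible} with $L$ if
$$\langle\Phi(x_1,x_2,x_3)-\Phi(y_1,y_2,y_3),h\rangle=0\qquad\text{for all }(x_i,y_i)\in L.$$

\underline{Claim}. For $m$ sufficiently large, some $h$ is compatible with no large subspace.

\underline{Proof of the claim}. Let $L$ be large. Choose pairs $(x_k,y_k)\in L$ one after another, so that $x_k-y_k$ lies outside the span $V_{k-1}$ of all the earlier $x_i$ and $y_i$. We obtain at least $(m-b)/2$ pairs. Write $V_k=V_{k-1}\oplus U_k$, and let $\bar x_k\ne\bar y_k$ be the components of $x_k,y_k$ in $U_k$. Either these are linearly independent, or they are $\lambda v_k,\mu v_k$ with $v_k\ne0$ and $[\lambda:\mu]\ne[1:1]$. This divides the indices into $\ell+1$ types. Let $S$ be a set of at least $(m-b)/(2\ell+2)$ indices of one type.

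For $i<j<k$ in $S$, the tensor
$$\tau_{ijk}=\bar x_i\otimes\bar x_j\otimes\bar x_k-\bar y_i\otimes\bar y_j\otimes\bar y_k\in U_i\otimes U_j\otimes U_k$$
is non-zero. This is clear for the independent type, and for the others it follows from $\lambda^3\ne\mu^3$. The map $\beta\Phi$ is injective on $U_i\otimes U_j\otimes U_k$, as one sees from the term in which $\beta$ falls on the first factor.

Put $c_{ijk}=\Phi(x_i,x_j,x_k)-\Phi(y_i,y_j,y_k)$. The free algebra on $\bigoplus_k(U_k\oplus\beta U_k)$ is graded by multisets of indices. The class $\beta c_{ijk}$ is the sum of the non-zero term $\beta\Phi(\tau_{ijk})$, of degree $\{i,j,k\}$, and terms whose indices have a smaller sum. Hence the $R=\binom{|S|}{3}$ classes $\beta c_{ijk}$ are linearly independent.

A class modulo $\ell$ that vanishes on integral homology is the reduction of an integral class, so its Bockstein is zero. It follows that evaluation of the $c_{ijk}$ maps the finite group $H_n(K)$ onto $\FF_\ell^R$. So the proportion of classes $h$ compatible with $L$ is at most $\ell^{-R}$. There are at most $\ell^{4m^2}$ subspaces $L$, whereas $R$ is bounded below by a positive multiple of $m^3$. This proves the claim.

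Fix such an $h$. The reduced homology of $K$ is $\ell$-primary, and the stable stems of degrees $1,\ldots,n$ have no $\ell$-torsion. So $h$ is represented by a map $M\to K$ from a closed stably framed manifold. Since $\lfloor n/2\rfloor\ge q+1$, we may assume by (S1) that this map is $(q+1)$-connected. Then $H^q(M;\FF_\ell)=V$ and $H^1(M;\ZZ/2)=0$. If $n\ge6$, then $q\ge2$ and $M$ is simply-connected.

Suppose that $M$ embeds in $W$, and let $L$ be the image of $(i_0^*,i_1^*):H^q(Y;\FF_\ell)\to V\oplus V$. The exact sequence
$$H^q(Y;\FF_\ell)\xrightarrow{\ i_0^*-i_1^*\ }H^q(M;\FF_\ell)\longrightarrow H^{q+1}(W;\FF_\ell)$$
shows that $L$ is large. Since $i_{0*}[M]=i_{1*}[M]$, the class $h$ is compatible with $L$. This is a contradiction. \hfill$\Box$

\medskip
\textbf{Proof of (b).} Put $R=\ZZ[t,t^{-1}]$. The manifold $W$ has the homotopy type of a finite complex [KS]. Consider the cellular boundary matrix $\partial_3$ of the universal cover of this complex. Each homomorphism $\pi_1(W)\to\ZZ$ turns it into a matrix over $R$. There is an integer $C\ge1$, independent of the homomorphism, such that in every minor of this matrix the absolute values of the coefficients sum to at most $C$.

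Suppose that a simply-connected closed $4$-manifold $M$ with positive definite intersection lattice $L=H_2(M)$ embeds in $W$. By duality, the subgroup
$$\Gamma=\{(x,y)\in L\oplus L\mid i_{0*}x=i_{1*}y\}$$
has half the rank of $L\oplus L$ and is isotropic for the form $L\oplus(-L)$. By definiteness it meets both summands trivially. Hence $\Gamma=\{(x,\varphi x)\mid x\in L'\}$, where $\varphi$ is an isometry of $L\otimes\QQ$ and $L'\subset L$ is a subgroup of some finite index $c$.

\underline{Claim}. We have $c\le C$, and every eigenvalue of $\varphi$ has multiplicity less than $C$.

\underline{Proof of the claim}. Let $\widetilde W$ be the infinite cyclic cover dual to $M$. There is an exact sequence
$$L\otimes R\xrightarrow{\ i_{0*}-t\,i_{1*}\ }H_2(Y)\otimes R\longrightarrow H_2(\widetilde W).$$
For $x\in L\otimes R$, the class $i_{0*}x$ therefore dies in $H_2(\widetilde W)$ exactly when $(w-x,tw)\in\Gamma\otimes R$ for some $w$. This says that $x\in(t-\varphi)(L'\otimes R)$. So the torsion module
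$$A=(L\otimes R)/(t-\varphi)(L'\otimes R)$$
embeds in $H_2(\widetilde W)$, and hence in the cokernel of $\partial_3$ over $R$. It has a square presentation matrix with determinant $\Delta=\pm c\det(t-\varphi)$.

Let $f$ be a non-zero minor of $\partial_3$ of the largest possible size, with $f=1$ if $\partial_3=0$. Localize at any prime element of the factorial ring $R$. The length of $A$ is then the valuation of $\Delta$, and the length of the torsion of $\operatorname{coker}\partial_3$ is at most the valuation of $f$. Thus $\Delta$ divides $f$ in $R$. Comparing leading coefficients gives $c\le C$. Moreover $f$ has at most $C$ monomials, so by the Vandermonde determinant its non-zero roots have multiplicity less than $C$. This proves the claim.

By the Conway--Thompson theorem [MH, Chapter~II, Theorem~9.5], there are positive definite unimodular lattices of odd rank in which the least norm $x\cdot x$ of a non-zero vector is arbitrarily large. Choose such lattices $L_1,\ldots,L_{2C}$, with bases, so that the least norm in $L_{i+1}$ exceeds $C^2$ times the norm of every basis vector of $L_1,\ldots,L_i$. By Freedman's theorem [Fr], $L=L_1\oplus\cdots\oplus L_{2C}$ is the intersection lattice of a simply-connected closed topological $4$-manifold $M$.

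Suppose that $M$ embeds in $W$. If $x$ is a basis vector of $L_1\oplus\cdots\oplus L_i$, then $\varphi(cx)$ lies in $L$ and has norm at most $C^2\,x\cdot x$. So its components in $L_k$ vanish for $k>i$. Thus $\varphi$ preserves each space $(L_1\oplus\cdots\oplus L_i)\otimes\QQ$. Being an isometry, it preserves each $L_i\otimes\QQ$. These spaces have odd dimension, so each contains an eigenvector with eigenvalue $1$ or $-1$. One of these two eigenvalues then has multiplicity at least $C$, contrary to the claim. \hfill$\Box$

\medskip
\textbf{Proof of (c).} A simply-connected closed topological $5$-manifold $M$ has $H^4(M;\ZZ/2)=0$, so it is smoothable [KS]. We use the following parts of Barden's classification [Ba].

\begin{itemize}
\item The torsion of $H_2(M)$ has the form $G\oplus G$ or $G\oplus G\oplus\ZZ/2$.
\item If $H_2(M)=(\ZZ/k)^2$ for a prime power $k$, then $M$ is determined by $k$ and by whether it is spin.
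\item In general $M$ is a connected sum of such manifolds and of copies of $S^2\times S^3$, of the non-trivial bundle $S^2\tilde\times S^3$ and of $SU(3)/SO(3)$, with at most one summand that is not spin.
\end{itemize}

By (S1) there is a simply-connected closed $6$-manifold $W_0$ with $\pi_2(W_0)=\ZZ/2$ and $w_2\ne0$. Let $k$ be a prime power. Take an embedded $2$-sphere in $X=S^6$, or, if $k$ is even, an essential one in $X=W_0$. Let $U$ be a tubular neighborhood of it. Represent $k$ times the generator of $\pi_2(\partial U)=\ZZ$ by an embedded sphere in $\partial U$. This sphere is null-homotopic in the simply-connected manifold $X\setminus\Int U$, so by the Whitney trick it bounds an embedded disc there. The union $N$ of $U$ and a neighborhood of this disc is homotopy equivalent to $S^2\cup_ke^3$.

The boundary $\partial N$ is simply-connected, and duality gives an exact sequence
$$0\longrightarrow\ZZ/k\longrightarrow H_2(\partial N)\longrightarrow H_2(N)=\ZZ/k\longrightarrow0.$$
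By the first fact above, $H_2(\partial N)=(\ZZ/k)^2$. The manifold $\partial N$ is spin if $X=S^6$, and is not spin if $X=W_0$.

Since $S^2\times S^3$ also embeds in $S^6$, every spin summand embeds in $S^6$. Taking connected sums of pairs, we conclude that every $M$ embeds in
$$W_0\ \#\ \bigl((S^2\tilde\times S^3)\times S^1\bigr)\ \#\ \bigl((SU(3)/SO(3))\times S^1\bigr).$$
\hfill$\Box$

\end{document}
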